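# Holomorphic forms and genus one Gromov–Witten classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine and Pandharipande conjectured that the Gromov–Witten classes of a smooth projective variety $X$ are tautological. In genus one this says that they never involve cusp forms. We show that the genus one conjecture is equivalent to the vanishing of certain numerical invariants of $X\times X$. Using the Virasoro constraints for $X\times X$, recently announced by Liu and Wang, we prove that a genus one class is tautological whenever one insertion is divisible by a holomorphic form of degree at least two. We deduce the genus one conjecture, with arbitrary insertions, for all varieties of dimension at most $12$. More generally, it follows whenever $H^*(X)$ is generated by holomorphic forms, their conjugates and classes of Hodge level at most $10$. The conjecture for general $X$ is not settled.

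## 1. Introduction and statement of results

The twisted Gromov–Witten invariants of [CG], [To] are integrals of characteristic classes over moduli spaces of stable maps. By Grothendieck–Riemann–Roch, each twisting reduces to cotangent line, kappa and nodal classes, and so to ordinary invariants. One would like to know whether these classes detect everything that the virtual fundamental class contributes to the moduli space of curves. The expected answer is a conjecture of Levine and Pandharipande [LP], in the form stated in [ABPZ], [MR].

Let $X$ be a connected smooth complex projective variety of dimension $d$, and let $H=H^*(X,\mathbb C)$. Write $X_{g,n,\beta}$ for the moduli space of stable maps, $[X_{g,n,\beta}]$ for its virtual class, and $\rho$ for the map to $\overline M_{g,n}$. The Gromov–Witten classes are
$$\Omega_{g,\beta}(\gamma_1,\dots,\gamma_n)=\rho_*\Big(\prod_i ev_i^*\gamma_i\cap[X_{g,n,\beta}]\Big)\in H^*(\overline M_{g,n},\mathbb C).$$
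The conjecture asserts that they are all tautological.

It is known for curves [J], for complete intersections in projective space [ABPZ] and in the semisimple case [Te]. It also passes from the strata of a simple normal crossings degeneration to the general fiber [MR]. These arguments require a degeneration of the target or a special form of its quantum cohomology. Our hypotheses concern only its classical cohomology.

The even cohomology of $\overline M_{1,n}$ is tautological [P]. The odd cohomology comes from cusp forms for $SL_2(\mathbb Z)$, starting with the discriminant form in $H^{11,0}(\overline M_{1,11})$. The genus one conjecture is therefore the vanishing of the odd classes. This does not follow from the axioms of a cohomological field theory [PZ]. We first restate it numerically.

**Theorem 1.1.** *The genus one classes of $X$ are all tautological if and only if*
$$\langle\gamma_1\otimes\gamma_1',\dots,\gamma_n\otimes\gamma_n'\rangle^{X\times X}_{1,(\beta,\beta')}=0\quad\text{whenever }\sum_i\deg\gamma_i\text{ is odd.}$$

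This allows constraints on numerical invariants to be used against non-tautological classes.

**Theorem 1.2.** *Let $v\in H^{p,0}(X)$ or $v\in H^{0,p}(X)$, with $p\ge2$. Then $\Omega_{1,\beta}(v\gamma_1,\gamma_2,\dots,\gamma_n)$ is tautological for all $\beta$ and all $\gamma_1,\dots,\gamma_n\in H$.*

Say that a class has *level at most $r$* if all its Hodge components have type $(p,q)$ with $|p-q|\le r$.

**Theorem 1.3.** *Let $r\ge1$. Suppose that the ring $H$ is generated by holomorphic forms, antiholomorphic forms and classes of level at most $r$. Then every genus one class of $X$ has level at most $r$. If $r\le 10$, every genus one class of $X$ is tautological.*

**Corollary 1.4.** *Cusp forms of weight at least $\dim X$ do not occur in the genus one classes of $X$. In particular, the Levine–Pandharipande conjecture holds in genus one for every smooth projective variety of dimension at most $12$.*

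**Remark 1.5.** Theorems 1.2 and 1.3 use the Virasoro constraint $L_1$ for $X\times X$, which we take from [LW] and state in the appendix. The authors of that preprint report that its proof was machine-generated and that they have not yet verified it independently. Without [LW], these two theorems and their corollaries are proved for every $X$ such that $X\times X$ satisfies $L_1$. Theorem 1.1 does not depend on [LW].

**Remark 1.6.** Galois equivariance alone excludes a cusp form whose motive cannot be built from $H^*(X)$. The point of Theorem 1.3 is that it also covers targets whose cohomology contains this motive, such as Kuga–Sato varieties. The first case we cannot treat is that of a ring generator of type $(12,1)$ on a variety of dimension $13$.

**Remark 1.7.** Several ingredients have precedents.

- String equations for holomorphic one-forms, and their commutators with the Virasoro operators, appear for target curves in [OP].
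- Holomorphic two-forms are the source of the vanishing theorems in [LePa], [KL].
- Symmetry groups of $H^*(X)$ are applied to Gromov–Witten theory in [ABPZ] and [KKPY].

Our additional step is to identify the Hodge norm of a cuspidal class with a correlator of $X\times X$ which these operators force to vanish.

Section 2 fixes notation and lists the standard facts we use. Section 3 proves a positivity lemma on $\overline M_{1,n}$ and two identities for correlators with holomorphic forms. The theorems are proved in Section 4. Section 5 gives consequences for products, twisted classes and higher genus.

## 2. Gromov–Witten classes and cusp forms

We multiply each odd insertion by its own auxiliary odd parameter, so that insertions commute. Degrees and Hodge types always refer to the classes without the parameters. For $\gamma$ of type $(p,q)$ put $h(\gamma)=p-q$. We also write $h$ for the operator with these eigenvalues.

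Denote by
$$\Omega_{g,\beta}(\gamma_1,\dots,\gamma_n\mid\tau)\in H^*(\overline M_{g,n}),\qquad\tau=(\tau_1,\dots,\tau_m),$$
the push-forward of $\Omega_{g,\beta}(\gamma_1,\dots,\gamma_n,\tau_1,\dots,\tau_m)$ along the map forgetting the last $m$ points. We omit $g$ when $g=1$.

These operations are induced by algebraic cycles with rational coefficients, so they commute with complex conjugation. If the insertions have pure Hodge type, so does the output, and its parity is the total parity of the insertions. For $\beta=0$ the genus one classes are polynomials in $\lambda_1$, hence even.

Let $\pi_i$ forget the $i$-th point. The axioms of [B1] give
$$\pi_{n+1}^*\Omega(\gamma\mid\tau)=\Omega(\gamma,1\mid\tau),\qquad \pi_{n+1*}\Omega(\gamma,\gamma_{n+1}\mid\tau)=\Omega(\gamma\mid\gamma_{n+1},\tau).\tag{2.1}$$

The boundary of $\overline M_{1,n}$ consists of $\delta_{irr}$ and the divisors $\delta_S$, $|S|\ge2$, on which the points of $S$ lie on a rational tail. An odd class pulls back to zero on the normalization of $\delta_{irr}$, because $\overline M_{0,n+2}$ has no odd cohomology. On $\delta_S$ the splitting axiom reads
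$$\Omega_\beta(\gamma\mid\tau)\big|_{\delta_S}=\sum\Omega_{1,\beta'}(\gamma_{S^c},\varphi_\alpha\mid\tau')\otimes\Omega_{0,\beta''}(\varphi^\alpha,\gamma_S\mid\tau'').\tag{2.2}$$
Here $\sum\varphi_\alpha\otimes\varphi^\alpha$ is the class of the diagonal, $\beta'+\beta''=\beta$, and the entries of $\tau$ are distributed between $\tau'$ and $\tau''$ in all ways.

On a product $X\times Y$, the subscript $(\beta,\beta')$ denotes the sum over all curve classes with these projections. Behrend's product formula [B2] is
$$\langle\gamma_1\otimes\gamma'_1,\dots,\gamma_n\otimes\gamma_n'\rangle^{X\times Y}_{1,(\beta,\beta')}=\int_{\overline M_{1,n}}\Omega^X_\beta(\gamma)\,\Omega^Y_{\beta'}(\gamma').\tag{2.3}$$
Together with (2.1) and the projection formula, it gives
$$\int_{\overline M_{1,n}}\Omega^X_\beta(\gamma\mid\tau)\,\Omega^Y_{\beta'}(\gamma'\mid\tau')=\big\langle(\gamma_i\otimes\gamma_i')_i,\ (\tau_j\otimes1)_j,\ (1\otimes\tau'_j)_j\big\rangle^{X\times Y}_{1,(\beta,\beta')}.\tag{2.4}$$

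We use three facts about $\overline M_{1,n}$.

**(F1)** The even cohomology is spanned by classes of boundary strata [P].

**(F2)** Each cuspidal Hecke eigenform $f$ of level one and weight $k+1$ determines a plane $S_f\subset H^k(\overline M_{1,k},\mathbb C)$ with Hodge types $(k,0)$ and $(0,k)$. In particular $k\ge11$. Under an identification $\overline{\mathbb Q}_\ell\cong\mathbb C$, this plane is, up to duality, the Galois representation attached to $f$ [CF]. The Zariski closure of the Galois image contains $SL(S_f)$ [R].

**(F3)** The odd cohomology is spanned by push-forwards of classes $\pi^*s\otimes\alpha$ from strata with a genus one vertex, including $\overline M_{1,n}$ itself. Here $s$ lies in some $S_f$, the map $\pi$ forgets all but $k$ of the special points on that vertex, and $\alpha$ is a class on the rational vertices. This follows, by induction over the boundary, from the description of the pure cohomology of $M_{1,n}$ in [CLP, Section 2].

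## 3. Technical prerequisites

The pairing $\int\eta\,\bar\eta$ on $\overline M_{1,n}$ is indefinite. We need a subspace on which it detects vanishing.

**Lemma 3.1.** *Let $\eta\in H^m(\overline M_{1,n},\mathbb C)$ have pure Hodge type, with $m$ odd. Assume:*

1. *$\eta|_{\delta_S}=0$ for all $S$, except possibly for $S=\{i,j\}$ with $i,j\ge2$;*
2. *$\pi_{i*}\eta=0$ for $2\le i\le n$;*
3. *$\int\eta\,\bar\eta=0$.*

*Then $\eta=0$.*

*Proof.* For a smooth stack $U$ put $P^m(U)=\mathrm{gr}^W_mH^m_c(U)$. An open immersion induces an injection on $P^m$, because $H_c^{m-1}$ of the complement has weights at most $m-1$. These injections preserve the cup product pairing.

Let $U_n\subset\overline M_{1,n}$ be the complement of $\delta_{irr}$ and of all $\delta_S$ other than the exceptions in (1). The class $\eta$ vanishes on the normalization of the removed divisor. By [D, 8.2.7] it vanishes on the divisor itself, so $\eta\in P^m(U_n)$.

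Take the first point as the origin, and let $e:\mathcal E\to M_{1,1}$ be the universal elliptic curve. Then $U_n$ is the open subset of the fiber power $\mathcal E^{n-1}$ on which none of $x_2,\dots,x_n$ is zero and no three of them coincide. Let $\theta\in P^m(\mathcal E^{n-1})$ be the image of $\eta$.

The class $\theta$ restricts to zero on each divisor $\{x_i=0\}$, since this divisor is disjoint from $U_n$. Its push-forward along the projection forgetting $x_i$ is also zero. Indeed, this projection agrees with $\pi_i:U_n\to U_{n-1}$, and $P^{m-2}(U_{n-1})$ injects into $H^{m-2}(\overline M_{1,n-1})$, where (2) applies.

Multiplication by $2$ on $\mathcal E$ splits $Re_*\mathbb Q$ as $\mathbb Q\oplus V[-1]\oplus\mathbb Q(-1)[-2]$, with $V=R^1e_*\mathbb Q$. Restriction to the zero section is the projection onto the first summand. Push-forward is the projection onto the last. Applying this in each factor, we find that $\theta$ lies in the summand $\mathrm{gr}^W_mH_c^{m-n+1}(M_{1,1},V^{\otimes(n-1)})$.

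The automorphism $-1$ kills this group unless $n-1$ is even. In that case $m-n+1$ is odd, so it must equal $1$. Hence
$$\theta\in \mathrm{gr}^W_nH^1_c(M_{1,1},V^{\otimes(n-1)})=H^1(\overline M_{1,1},j_*V^{\otimes(n-1)}),$$
where $j$ is the inclusion of $M_{1,1}$. This Hodge structure is polarized, up to sign, by the cup product [Z]. Since $\theta$ has pure type and $\int\theta\,\bar\theta=0$, we get $\theta=0$. Thus $\eta=0$. ∎

In the next two statements $W$ is any smooth projective variety, and $\pi:W_{g,n+1,\beta}\to W_{g,n,\beta}$ is the universal curve.

**Lemma 3.2.** *Let $a$ be a holomorphic or antiholomorphic form on $W$. The following hold in homology.*

(a) *In every genus, $\pi_*(ev_{n+1}^*a\cap[W_{g,n+1,\beta}])=0$.*

(b) *The class $ev_i^*a\cap[W_{0,n,\beta}]$ does not depend on $i$.*

(c) *$\pi_*\big(c_1(\omega_\pi)\,ev_{n+1}^*a\cap[W_{1,n+1,\beta}]\big)=0$.*

*Proof.* By conjugation we may take $a\in H^{p,0}$. The virtual class of $W_{g,n,\beta}$ is a rational combination of push-forwards of fundamental classes of smooth projective varieties $Z$. Its flat pull-back is the virtual class of the universal curve. It therefore suffices to treat the family of curves over one such $Z$.

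After a generically finite base change, the components of the generic fiber are geometrically irreducible, and its nodes and their branches are defined over $\mathbb C(Z)$. Let $Y_k\to Z$ be resolutions of the components of the family.

For (a), the push-forward of $a$ from $Y_k$ has type $(p-1,-1)$, so it is zero.

If $Y_k\to Z$ has rational generic fiber, then $a|_{Y_k}$ is the pull-back of a holomorphic form $a_k$ on $Z$. This form is the restriction of $a$ to any rational section of $Y_k$. So two rational components which share a node give the same form. Connectedness of the fiber proves (b).

The push-forward in (c) has type $(p,0)$. Such a class is determined by its restriction to a dense open subset of $Z$, so vertical divisors can be ignored. If all components are rational, the push-forward is $\deg\omega_\pi=0$ times the common form $a_k$.

Otherwise the generic fiber is a smooth elliptic curve with rational trees attached at sections $s_j$. On the elliptic curve $\omega_\pi=\mathcal O(\sum s_j)$, which contributes $\sum s_j^*a$. On the $j$-th tree $\omega_\pi$ has total degree $-1$, which contributes $-s_j^*a$. The total is zero. ∎

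**Proposition 3.3.** *Let $a\in H^{p,0}(W)$ and $b\in H^{0,p}(W)$, with $p\ge2$. Let $x_1,\dots,x_N$ have pure Hodge type, and let $\beta\ne0$. Then*
$$\langle ab,x_1,\dots,x_N\rangle^W_{1,\beta}=0,\tag{3.1}$$
$$\sum_{i=1}^N h(x_i)\,\langle x_1,\dots,ax_i,\dots,x_N\rangle^W_{1,\beta}=0.\tag{3.2}$$

*Proof.* We use the notation of the appendix. Call an infinitesimally symplectic operator $A$ a *constraint* if $\widehat A\,\mathcal D_W$ is a constant multiple of $\mathcal D_W$. Quantization is a projective representation, so the constraints form a Lie algebra.

Lemma 3.2(a) and the comparison of cotangent lines under $\pi$ give
$$\langle a,x_1\psi^{k_1},\dots,x_N\psi^{k_N}\rangle=\sum_{i:\,k_i>0}\langle x_1\psi^{k_1},\dots,ax_i\psi^{k_i-1},\dots,x_N\psi^{k_N}\rangle$$
whenever $\pi$ is defined. As in the ordinary string equation, the two remaining cases supply the quadratic term of $\widehat{a/z}$ and a constant. Thus $a/z$ is a constraint, and so is $b/z$.

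By Theorem A.1, the operator $\ell_1=zH_0(H_0+1)$ is a constraint. From $H_0\,(a/z)=(a/z)(H_0+p-1)$ we compute
$$[\ell_1,a/z]=a\big((H_0+p)(H_0+p-1)-H_0(H_0+1)\big)=(p-1)\,a\,(2H_0+p).$$
Since $p\ne1$, the operator $a(2H_0+p)$ is a constraint. Its commutator with $b/z$ is $-2ab/z$, so $ab/z$ is a constraint. The genus one part of this constraint, with primary insertions and $\beta\neq0$, is (3.1).

Gromov–Witten invariants are defined over $\mathbb Q$. Conjugating Theorem A.1, we may therefore replace $H_0$ by $\bar H_0=H_0-h$. The operator $\bar H_0$ commutes with $a$, and the computation above now shows that $a\bar H_0$ is a constraint. Hence
$$a(2H_0+p)-2a\bar H_0=a(2h+p)$$
is a constraint. It does not involve $z$, so its quantization is a linear vector field. Taking the dilaton shift into account, we get
$$\sum_i(2h(x_i)+p)\,\langle x_1,\dots,ax_i,\dots,x_N\rangle_{1,\beta}=p\,\langle x_1,\dots,x_N,a\psi\rangle_{1,\beta}.$$
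On the universal curve, $\psi_{N+1}$ is $c_1(\omega_\pi)$ plus the sum of the marked sections. By Lemma 3.2(c), the right-hand side is $p\sum_i\langle x_1,\dots,ax_i,\dots,x_N\rangle_{1,\beta}$. This proves (3.2). ∎

## 4. Proofs of Theorems

All insertions in this section have pure Hodge type.

**Proof of Theorem 1.1.** If the odd classes of $X$ vanish, so do the stated correlators, by (2.3).

Conversely, assume that these correlators vanish. We show by induction on $n$, simultaneously for all $\beta$ and $\tau$, that every odd class $\eta=\Omega_\beta(\gamma_1,\dots,\gamma_n\mid\tau)$ is zero. This is clear for $n=1$. For $n>1$, hypotheses (1) and (2) of Lemma 3.1 follow from (2.2), (2.1) and induction. By (2.4), $\int\eta\,\bar\eta$ is one of the correlators assumed to vanish. So $\eta=0$, and (F1) completes the proof. ∎

**Proof of Theorem 1.2.** By conjugation we may assume $v\in H^{p,0}(X)$. By (F1) we must show that the odd classes with an insertion divisible by $v$ vanish. Every genus one class written below is assumed to be odd. We may take $\beta\ne0$. On $W=X\times X$ set $a=v\otimes1$ and $b=1\otimes\bar v$.

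*Step 1: the factor $v$ can be moved between marked points.* We prove by induction on $n\ge1$, for all $\beta,\gamma,\tau$, that
$$\Omega_\beta(\gamma_1,\dots,\gamma_n,v\mid\tau)=\Omega_\beta(v\gamma_1,\gamma_2,\dots,\gamma_n,1\mid\tau),\tag{$A_n$}$$
$$\Omega_\beta(\gamma_1,\dots,v\gamma_i,\dots,\gamma_n\mid\tau)\ \text{ is independent of }i.\tag{$B_n$}$$

First, $(A_n)$ implies $(B_n)$. To see this, restrict $(A_n)$ to the section $\delta_{\{i,n+1\}}$ of $\pi_{n+1}$. On the left-hand side, (2.2) and Lemma 3.2(b) let us move $v$ from the point $n+1$ to the point $i$. Both sides are then restrictions of pull-backs, by (2.1), and $(B_n)$ follows.

Now assume both statements for smaller $n$. Write the difference of the two sides of $(A_n)$ as
$$\zeta=\zeta_0-\pi_{n+1}^*\eta,\qquad \zeta_0=\Omega_\beta(\gamma,v\mid\tau),\quad\eta=\Omega_\beta(v\gamma_1,\gamma_2,\dots,\gamma_n\mid\tau).$$
We check the hypotheses of Lemma 3.1 for $\zeta$ on $\overline M_{1,n+1}$.

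For (1), restrict to $\delta_S$ and use (2.2). The factor $v$ moves freely on the rational vertex by Lemma 3.2(b). It crosses the node because $\sum v\varphi_\alpha\otimes\varphi^\alpha=\sum\varphi_\alpha\otimes v\varphi^\alpha$. If $S=\{1,n+1\}$, this already gives $\zeta|_{\delta_S}=0$.

Suppose instead that $S$ contains at least two of $1,\dots,n$. Then the genus one vertex has $n'<n$ special points other than $n+1$. Its class is odd, since the class on the rational vertex is even. By $(A_{n'})$ and $(B_{n'})$ we can move $v$ on that vertex as well, and so carry it from the point $n+1$ to the point $1$. Again $\zeta|_{\delta_S}=0$. The only remaining sets are $S=\{i,n+1\}$ with $i\ge2$, which are allowed exceptions.

For (2), we have $\pi_{i*}\zeta=0$ for $2\le i\le n$ by (2.1) and $(A_{n-1})$. Also $\pi_{n+1*}\zeta_0=0$ by Lemma 3.2(a), so $\pi_{n+1*}\zeta=0$.

For (3), the vanishing of $\pi_{n+1*}\zeta_0$ and the projection formula give $\int\zeta\,\bar\zeta=\int\zeta_0\,\bar\zeta_0$. By (2.4), this equals
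$$\big\langle ab,\ (\gamma_i\otimes\bar\gamma_i)_i,\ (\tau_j\otimes1)_j,\ (1\otimes\bar\tau_j)_j\big\rangle^W_{1,(\beta,\beta)},$$
which vanishes by (3.1). Hence $\zeta=0$.

*Step 2: vanishing.* We prove by induction on $n$, for all $\beta,\gamma,\tau$, that
$$\eta=\Omega_\beta(v\gamma_1,\gamma_2,\dots,\gamma_n\mid\tau)=0.$$
This is clear for $n=1$. In the restriction of $\eta$ to any $\delta_S$, the factor $v$ either lies on the genus one vertex or can be moved there across the node. So $\eta|_{\delta_S}=0$ by induction. Likewise $\pi_{i*}\eta=0$ for $i\ge2$.

It remains to compute $\int\eta\,\bar\eta$. Let $x_1,\dots,x_N$ be the list
$$\gamma_1\otimes\bar v\bar\gamma_1,\qquad(\gamma_i\otimes\bar\gamma_i)_{i\ge2},\qquad(\tau_j\otimes1)_j,\qquad(1\otimes\bar\tau_j)_j.$$
Then $\sum h(x_i)=-p$, and (2.4) gives
$$\int\eta\,\bar\eta=\langle ax_1,x_2,\dots,x_N\rangle^W_{1,(\beta,\beta)}.$$

Apply (2.3) to $\langle x_1,\dots,ax_i,\dots,x_N\rangle$. The class coming from the first copy of $X$ is odd, so by $(B_N)$ it does not depend on $i$. Thus every correlator in (3.2) equals $\int\eta\,\bar\eta$, and that identity becomes
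$$-p\int\eta\,\bar\eta=0.$$
Lemma 3.1 gives $\eta=0$.

Insertions in $\tau$ which are divisible by $v$ are covered as well, since the class vanishes before those points are forgotten. ∎

**Proof of Theorem 1.3.** Even classes have level zero by (F1). Suppose that some genus one class has a nonzero component of type $(p,q)$ with $k=|p-q|>r$.

By Poincaré duality and (F3), this component pairs nontrivially with a class built from $S_f$, for an eigenform $f$ of weight $k+1$. By the splitting axiom, one of the maps
$$\omega_{\beta,m}:H^{\otimes(k+m)}\to S_f^*,\qquad \gamma\otimes\tau\mapsto\Big(s\mapsto\int_{\overline M_{1,k}}s\cdot\Omega_\beta(\gamma\mid\tau)\Big)$$
is nonzero.

Let $\mathfrak g$ be the Lie algebra of pairs $(\xi,\xi')$ such that $\xi$ is a degree-preserving derivation of $H$, $\xi'\in\mathrm{End}(S_f^*)$, and every $\omega_{\beta,m}$ intertwines $\xi$ with $\xi'$. It contains the Hodge grading $(h,h')$, where $h'$ has eigenvalues $\pm k$.

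The image of $\mathfrak g$ in $\mathrm{End}(S_f^*)$ contains $\mathfrak{sl}_2$. Indeed, $X$ and its curve classes are defined over a finitely generated field. The absolute Galois group of this field acts by ring automorphisms on the $\ell$-adic cohomology of $X$, and has open image in $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The maps $\omega_{\beta,m}$ come from algebraic cycles, so they are equivariant up to powers of the cyclotomic character. The derived group of the Zariski closure of the Galois image therefore preserves them exactly. By (F2) this group maps onto $SL(S_f^*)$.

In particular $S_f^*$ is an irreducible $\mathfrak g$-module. Lift a root vector of $\mathfrak{sl}_2$ to $\mathfrak g$ and project it to the corresponding eigenspace of $\mathrm{ad}(h,h')$. We obtain
$$(e,e')\in\mathfrak g\qquad\text{with}\qquad[h,e]=2k\,e,\quad e'\ne0.$$

Let $K\subset H$ be the set of $\gamma$ such that every $\omega_{\beta,m}$ vanishes as soon as one argument lies in $\gamma H$. This is a proper ideal. It is stable under $\mathfrak g$, by equivariance and the Leibniz rule. By Theorem 1.2 it contains all holomorphic and antiholomorphic forms of degree at least two.

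Let $\mathfrak m$ be the nilpotent maximal ideal of $H/K$. By hypothesis, the eigenvalues of $h$ on $\mathfrak m/\mathfrak m^2$ lie in $[-r,r]$. The element $e$ raises them by $2k>2r$. So it belongs to the ideal $\mathfrak n\subset\mathfrak g$ of elements acting trivially on $\mathfrak m/\mathfrak m^2$.

Elements of $\mathfrak n$ map $\mathfrak m^j$ into $\mathfrak m^{j+1}$, so they act nilpotently on every tensor power of $H/K$. A nonzero $\omega_{\beta,m}$ exhibits $S_f^*$ as a quotient of such a power. The image of $\mathfrak n$ in $\mathrm{End}(S_f^*)$ thus consists of nilpotent operators and is normalized by $\mathfrak{sl}_2$. It must be zero, which contradicts $e'\neq0$.

If $r\le10$, all odd classes vanish, because $k\ge11$ in (F2). ∎

**Proof of Corollary 1.4.** A Hodge type $(p,q)$ on $X$ with $p-q\ge d-1$ is either $(p,0)$ or $(d,1)$. By hard Lefschetz, $H^{d,1}$ is the product of $H^{d-1,0}$ with an ample class. So Theorem 1.3 applies with $r=\max(d-2,1)$. A cusp form of weight $w$ gives classes with $|p-q|=w-1$, and these are excluded when $w\ge d$. ∎

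## 5. Applications to products and twisted classes

In this section $X$ satisfies the hypothesis of Theorem 1.3 with $r=10$. This class of varieties contains all those of dimension at most $12$. It is closed under products, projective bundles and blow-ups along smooth centers of dimension at most $10$.

The genus zero invariants of a product are determined by those of its factors [KM]. In genus one, the odd cohomology of $\overline M_{1,n}$ is the obstacle to the same argument.

**Corollary 5.1.** *For every smooth projective $Y$, the primary genus one invariants of $X\times Y$ in degree $(\beta,\beta')$ are given by universal formulas in the primary invariants of $X$ and $Y$ of genus at most one.*

*Proof.* The classes of $X$ are even, so only the even classes of $Y$ contribute to (2.3). By (F1) and Poincaré duality, an even class is determined by its integrals over boundary strata. The splitting axiom expresses these integrals through primary invariants. ∎

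**Corollary 5.2.** *Cap $[X_{1,n,\beta}]$ with descendant insertions and with twisting classes of the types $\mathcal A,\mathcal B,\mathcal C$ of [To]. The push-forward to $\overline M_{1,n}$ is tautological.*

*Proof.* Apply the Grothendieck–Riemann–Roch and pull-back formulas of [CG] and [To, Sections 3 and 4], together with the comparison of descendant and ancestor classes. They express the push-forward through untwisted classes of genus zero and one, by multiplying by $\psi$ classes, gluing and forgetting points. These operations preserve tautological classes. ∎

**Corollary 5.3.** *In any genus, the pull-back of a Gromov–Witten class of $X$ to a boundary stratum has no Künneth component which is odd on a genus one vertex.*

*Proof.* Combine the splitting axiom with Theorem 1.3. ∎

Tautological classes have the same property. The bielliptic class on $\overline M_{2,20}$ constructed in [GP] does not. So that class is not a linear combination of tautological classes and Gromov–Witten classes of such targets.

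## Appendix A. The Virasoro constraints

Let $W$ be a smooth projective variety. Equip $H^*(W)((z^{-1}))$ with the symplectic form $\mathrm{Res}_{z=0}\,(\mathbf f(-z),\mathbf g(z))\,dz$. The total descendant potential $\mathcal D_W=\exp\sum_g\hbar^{g-1}\mathcal F^g$ is regarded as a function of $\mathbf q(z)=\mathbf t(z)-z$.

An infinitesimally symplectic operator $A$ has a quantization $\widehat A$, which is a differential operator of order at most two [Gi]. Up to a sign fixed by conventions, $[\widehat A,\widehat B]$ and $\widehat{[A,B]}$ differ by a constant.

Let $\mu$ act on $H^{p,q}(W)$ by $p-\frac12\dim W$, and set
$$H_0=z\partial_z+\mu+\tfrac12+\frac{c_1(W)}{z},\qquad\ell_m=H_0(zH_0)^m.$$
Then $[H_0,z]=z$, and $[H_0,a]=p\,a$ for multiplication by $a\in H^{p,q}(W)$.

**Theorem A.1** ([LW, Theorem 1]). *For every smooth complex projective variety $W$ and every $m\ge1$, one has $\widehat{\ell_m}\,\mathcal D_W=0$. Insertions of odd degree are allowed.*

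We use only the case $m=1$, $W=X\times X$.

## References

[ABPZ] H. Argüz, P. Bousseau, R. Pandharipande, D. Zvonkine, *Gromov–Witten theory of complete intersections via nodal invariants*, J. Topol. 16 (2023).

[B1] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[B2] K. Behrend, *The product formula for Gromov–Witten invariants*, J. Algebraic Geom. 8 (1999).

[CF] C. Consani, C. Faber, *On the cusp form motives in genus 1 and level 1*, Adv. Stud. Pure Math. 45 (2006).

[CG] T. Coates, A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007).

[CLP] S. Canning, H. Larson, S. Payne, *Extensions of tautological rings and motivic structures in the cohomology of $\overline{\mathcal M}_{g,n}$*, Forum Math. Sigma 12 (2024).

[D] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[Gi] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001).

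[GP] T. Graber, R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003).

[J] F. Janda, *Gromov–Witten theory of target curves and the tautological ring*, Michigan Math. J. 66 (2017).

[KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.

[KL] Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).

[KM] M. Kontsevich, Yu. Manin, *Quantum cohomology of a product* (with an appendix by R. Kaufmann), Invent. Math. 124 (1996).

[LePa] J. Lee, T. Parker, *A structure theorem for the Gromov–Witten invariants of Kähler surfaces*, J. Differential Geom. 77 (2007).

[LP] M. Levine, R. Pandharipande, *Algebraic cobordism revisited*, Invent. Math. 176 (2009).

[LW] X. Liu, C. Wang, *An AI-generated proof of Virasoro conjecture for Gromov–Witten invariants*, arXiv:2612.22837.

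[MR] D. Maulik, D. Ranganathan, *Gromov–Witten theory, degenerations, and the tautological ring*, arXiv:2510.04779.

[OP] A. Okounkov, R. Pandharipande, *Virasoro constraints for target curves*, Invent. Math. 163 (2006).

[P] D. Petersen, *The structure of the tautological ring in genus one*, Duke Math. J. 163 (2014).

[PZ] R. Pandharipande, D. Zvonkine, *Cohomological field theories with non-tautological classes*, Ark. Mat. 57 (2019).

[R] K. Ribet, *On ℓ-adic representations attached to modular forms*, Invent. Math. 28 (1975).

[Te] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).

[To] V. Tonita, *Twisted orbifold Gromov–Witten invariants*, Nagoya Math. J. 213 (2014).

[Z] S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979).
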